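\documentclass[10pt,onecolumn,draftcls,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dopt}{d_{\mathrm{opt}}}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Optimal Vector-Linear Locally Repairable Codes on Arbitrary Overlap Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the largest minimum distance of codes with all-symbol $(r,\delta)$-locality. When $\delta$ is large, an optimal code may need repair groups that share far more than $r$ symbols with other groups, and generic constructions break down. It is shown that vector-linear codes realize every overlap graph that passes the necessary counting test, whatever its size and degrees, provided that $r$ is large compared with $k/r$ and the edge multiplicities. This determines the largest minimum distance of arbitrary codes, in terms of a Tur\'an number, for all $n$ and $\delta$ and explicit ranges of $k$ and $r$. Vector-linear codes are also shown to be strictly stronger than linear ones. In particular, if every symbol must have two repair groups, then already for $k=4$ and $r=2$ they reach a minimum distance that no linear code reaches over any field.
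\end{abstract}

\section{Introduction}

\subsection{Locally Repairable Codes}
Let $\mathbb{A}$ be a finite alphabet with at least two letters, and let $C\subseteq\mathbb{A}^n$ be a code with $|\mathbb{A}|^k$ words and minimum distance $d$. A \emph{repair group} is a set $S\subseteq[n]$ of size at most $r+\delta-1$ such that two codewords which differ on $S$ differ in at least $\delta$ positions of $S$. If the repair groups cover $[n]$, then $C$ is a \emph{locally repairable code (LRC)} with all-symbol $(r,\delta)$-locality \cite{Gopalan,Prakash}. It is \emph{vector-linear} if $\mathbb{A}=\F_q^\alpha$ and $C$ is linear over $\F_q$, and \emph{linear} if moreover $\alpha=1$.

We assume that $k>r$ and $\delta\geq2$ are integers, and we write
\[
\ell=\delta-1,\qquad N=r+\ell,\qquad K=\lceil k/r\rceil,\qquad b=Kr-k,\qquad w=\lceil\log_2r\rceil .
\]
Every LRC satisfies
\begin{equation}\label{eq:singleton}
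d\leq\dopt=n-k+1-(K-1)\ell,
\end{equation}
see \cite{Gopalan,Prakash,PD} or Lemma \ref{lem:extend} below. The code is \emph{optimal} if equality holds.

At least $M=\lceil n/N\rceil$ repair groups are needed to cover the coordinates, and $M$ groups of size $N$ have a total overlap of at least $\omega=MN-n$. Overlaps are described by multigraphs, which are loopless throughout. Given a multigraph $G$ with degrees at most $N$, take one \emph{shared} coordinate for each edge and $N-\deg v$ \emph{private} coordinates for each vertex $v$. Let $S_v$ consist of the $N$ coordinates at $v$. A code has \emph{overlap graph} $G$ if all the sets $S_v$ are repair groups. We write $e(I)$ for the number of edges inside a vertex set $I$. We call $G$ \emph{admissible} if it has at least $K$ vertices and $e(I)\leq b$ whenever $|I|=K$. The Tur\'an number $\ex(M)$ is the largest number of edges of an admissible multigraph on $M$ vertices.

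\subsection{Related Work}
Ernvall, Westerb\"ack, Hollanti and Freij \cite{Ernvall} constructed linear LRCs with $d\geq\dopt-\ell$. They asked for the exact largest minimum distance of linear LRCs, and proposed further study of vector-linear ones. The existence of optimal codes was decided for many parameters in \cite{TamoBarg,Song,WangZhang,Westerback}, and \cite{Cai} gives a bound that improves on \eqref{eq:singleton} and is sharp in some ranges. For $\delta=2$, Khabbazian \cite{Khabbazian} proved that an optimal linear code exists if and only if $\omega\leq\ex(M)$.

When $\delta=2$ we have $\omega\leq r$, so the symbols that a group shares can be chosen independently. The graph constructions of \cite{Westerback} also work with overlaps of this kind. For large $\delta$, however, degrees above $r$ cannot be avoided. The shared symbols of a group are then dependent, and once the average degree exceeds $2r$, the shared symbols are subject to more local checks than there are such symbols.

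Vector-linear codes are known to outperform linear ones in matroid representation \cite{Simonis}, and the limits of linearity in network coding were studied in \cite{DFZ}. Our construction is influenced by two ideas from other areas. One is amortization over long messages, which handles arbitrary graphs in secret sharing \cite{Applebaum}. The other is the use of generic subspaces of tensor products in the quantum local lemma \cite{Sattath,He}. No theorem from these papers is needed.

\subsection{Contributions and Organization}
Section \ref{sec:arr} attaches to a multigraph of arbitrary degrees an arrangement of subspaces whose small subfamilies satisfy only the relations dictated by the edges. This is the main new step.

Section \ref{sec:code} turns the arrangement into a code. Every admissible multigraph with fewer than $N$ edges and multiplicities at most $\mu$ is the overlap graph of an optimal vector-linear LRC, provided that $r\geq4\mu(K+6w)$. This condition involves neither $n$, nor $\delta$, nor the degrees.

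Section \ref{sec:largest} proves a matching upper bound for arbitrary codes. Together the two give the largest minimum distance for all $n$ and $\delta$ when $r\geq4b(K+6w)$, when $6w\leq K\leq r^{1/4}/2$, and in the easier case $K\geq b+2$.

Section \ref{sec:linear} shows that linear codes cannot do the same. Some overlap graphs carry an optimal vector-linear code but no optimal linear code. With two repair groups per symbol, the separation follows from the parameters alone.

\section{Subspace Arrangements from Graphs}\label{sec:arr}

\subsection{Some Technical Facts}
We work over the algebraic closure $\F$ of a prime field $\F_p$. Each construction involves finitely many elements of $\F$, so its result is defined over a finite field.

Suppose that the entries of a matrix are polynomials in some parameters. If its rank is at least $s$ for one value of the parameters, then this holds on a nonempty Zariski open set. Hence finitely many lower bounds on ranks can be met simultaneously as soon as each can be met separately. We call such a choice of parameters \emph{generic}.

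Given subspaces $V_v$ indexed by vertices and $X_e$ indexed by edges, we write $V_I=\sum_{v\in I}V_v$ and $X_Y=\sum_{e\in Y}X_e$.

\begin{definition}
A \emph{locally free arrangement} on a multigraph $G$ consists of an integer $\alpha\geq1$ and subspaces $V_v$ of dimension $r\alpha$ and $X_e$ of dimension $\alpha$ in a common vector space, with $X_e\subseteq V_u\cap V_v$ for $e=uv$, such that the following hold.
\begin{enumerate}[(P1)]
\item For any $r$ or fewer edges at one vertex, the spaces $X_e$ are independent.
\item Let $I$ be a set of at most $K$ vertices, and let $Y$ be a set of at most $r$ edges with no end in $I$. Suppose that each vertex outside $I$ meets at most $r$ edges that belong to $Y$ or have an end in $I$. Then
\[
\dim(V_I+X_Y)=\alpha\,(r|I|-e(I)+|Y|).
\]
\end{enumerate}
\end{definition}

\subsection{Bipartite Graphs}
Let $H$ be a simple bipartite graph with left side $L$ and right side $R$. Put $P=\Z_r^L$ and $\alpha_0=|P|/r$. For $u\in L$, a \emph{$u$-line} is a set of $r$ points of $P$ that differ only in coordinate $u$. The \emph{colour} of a point is the sum of its coordinates in $\Z_r$. Every line contains exactly one point of each colour.

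The parameters of the construction are functions
\[
\lambda_u:P\to\F\quad(u\in L),\qquad \mathbf{x}_v:P\to\F^r\quad(v\in R),
\]
where $\mathbf{x}_v$ may depend only on the coordinates $u$ that are \emph{not} adjacent to $v$. For each $v$ and each value of these coordinates there is thus one free vector in $\F^r$.

Let $\Lambda_u$ be the space of functions $\lambda_ug$, where $g:P\to\F$ is constant on $u$-lines. In the space of all functions $P\to\F^r$, define
\[
V_u=(\Lambda_u)^r,\qquad V_v=\{f\mathbf{x}_v\mid f:P\to\F\},\qquad X_{uv}=\{f\mathbf{x}_v\mid f\in\Lambda_u\}
\]
for $u\in L$, $v\in R$ and edges $uv$. Their dimensions are at most $r\alpha_0$, $r\alpha_0$ and $\alpha_0$. If $uv$ is an edge, then $\mathbf{x}_v$ is constant on $u$-lines. Hence $X_{uv}\subseteq V_u\cap V_v$ for all values of the parameters.

\begin{lemma}\label{lem:bip}
For generic parameters the following hold.
\begin{enumerate}[(a)]
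\item For any $r$ or fewer edges at one vertex, the spaces $X_e$ are independent and have dimension $\alpha_0$.
\item Let $I$ have at most $c$ vertices on each side, and let $Y$ be a set of edges with no end in $I$. Suppose that the left ends of $Y$ can be divided into $g$ classes, where $2c+gw\leq r$, so that each class meets at most $r-c$ edges of $Y$, and each right vertex is joined to each class by at most $w$ edges of $Y$. Then
\[
\dim(V_I+X_Y)\geq\alpha_0\,(r|I|-e(I)+|Y|).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
It is enough to find suitable parameters for each instance separately.

(a) For edges at $u\in L$, take $\lambda_u=1$ and let the relevant $\mathbf{x}_v$ be constant and linearly independent. For edges at $v\in R$, let $\mathbf{x}_v$ be a nonzero constant and let the relevant $\lambda_u$ be indicator functions of distinct colours.

(b) Choose the free vectors so that any $r$ or fewer of them are linearly independent. Reserve two colours for each $u\in I\cap L$ and $w$ colours for each class, all distinct. For $u\in I\cap L$, let $\lambda_u$ be the indicator function of its two colours. For $u$ in a class, let $\lambda_u$ be generic among the functions supported on the colours of that class. Any $w$ or fewer spaces $\Lambda_u$ from one class are then independent and of dimension $\alpha_0$, because indicator functions of distinct colours have this property.

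Let $E(\mathbf{a})$ be the span of the vectors $\mathbf{x}_v(\mathbf{a})$ with $v\in I\cap R$. The space $V_{I\cap R}$ consists of all functions whose value at each $\mathbf{a}$ lies in $E(\mathbf{a})$, and it has dimension $r\alpha_0|I\cap R|$. Different vertices of $I\cap L$ and different classes have disjoint supports. We may therefore compute their contributions modulo $V_{I\cap R}$ one at a time.

Let $u\in I\cap L$ have $d_u$ neighbours in $I$. On each $u$-line, a function in $V_u$ takes one arbitrary value at the two points $\mathbf{a},\mathbf{a}'$ with the reserved colours, and vanishes elsewhere. The vectors $\mathbf{x}_v(\mathbf{a})$ and $\mathbf{x}_v(\mathbf{a}')$ coincide if $v$ is adjacent to $u$, and are distinct free vectors otherwise. Since $2c\leq r$, we get $\dim(E(\mathbf{a})\cap E(\mathbf{a}'))=d_u$. There are $\alpha_0$ lines, so $u$ contributes $\alpha_0(r-d_u)$.

Now fix a class, and suppose that $\sum f_{uv}\mathbf{x}_v\in V_{I\cap R}$, where the sum runs over the edges of $Y$ that meet the class and $f_{uv}\in\Lambda_u$. The right ends of these edges, together with $I\cap R$, are at most $r$ vertices. Their vectors are independent at every point, so $\sum_uf_{uv}=0$ for each $v$. This sum has at most $w$ terms, and hence every $f_{uv}$ is zero. Thus each edge of $Y$ contributes $\alpha_0$. The claim follows since $\sum_ud_u=e(I)$.
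\end{IEEEproof}

\subsection{Multigraphs}
Odd cycles and parallel edges are removed by passing to a covering graph.

\begin{proposition}\label{prop:free}
A multigraph $G$ has a locally free arrangement if its degrees are at most $r$, or if its multiplicities are at most $\mu\geq1$ and
\begin{equation}\label{eq:cond}
r\geq4\mu(K+6w).
\end{equation}
\end{proposition}
\begin{IEEEproof}
If all degrees are at most $r$, take $\alpha=1$. Use one basis vector for each edge and $r-\deg v$ further basis vectors for each vertex $v$. Both properties are then immediate.

Assume \eqref{eq:cond}. Order the vertices, and give each edge $e$ a label $s_e\in\Z_\mu$ so that parallel edges have distinct labels. Let $H$ have a left vertex $(v,i)_L$ and a right vertex $(v,i)_R$ for each vertex $v$ and each $i\in\Z_\mu$. An edge $e=uv$ with $u<v$ is lifted to the $2\mu$ edges
\[
(u,i)_L(v,i+s_e)_R\quad\text{and}\quad(u,i)_R(v,i+s_e)_L\qquad(i\in\Z_\mu).
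\]
The graph $H$ is simple, and each lift of $v$ meets exactly one lift of each edge at $v$. Apply Lemma \ref{lem:bip} to $H$, let $V_v$ and $X_e$ be the sums of the spaces of their lifts, and put $\alpha=2\mu\alpha_0$. Part (b) with $Y=\emptyset$ shows that the sum defining $V_v$ is direct and has dimension $r\alpha$. Part (a) then gives $\dim X_e=\alpha$ and (P1).

Let $I$ and $Y$ be as in (P2). Let $T$ be the set of vertices that meet more than $8\mu$ edges of $Y$, so that $|T|\leq r/(4\mu)$. Put $I'=I\cup T$, and let $Y'$ consist of the edges of $Y$ with no end in $T$. By \eqref{eq:cond},
\begin{equation}\label{eq:c}
c:=\mu|I'|\leq\mu K+\frac r4\leq\frac r2-6\mu w .
\end{equation}

The lift of $Y'$ has at most $2\mu r$ edges and degrees at most $8\mu$. Put its left ends into $8\mu$ classes independently and uniformly at random. A given right vertex is joined to a given class by more than $w$ of these edges with probability at most $1/(w+1)!$. The number of such pairs is at most
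\[
16\mu^2r\leq\frac{8^w}{36w^2}<(w+1)!\,.
\]
Here we used $\mu\leq r/(24w)$, $r\leq2^w$, $w\geq5$ and $8^{w+1}\leq\exp(8)\,(w+1)!$. So some assignment has no such pair.

Next cut each class greedily into pieces that meet at most $r-c$ edges. Every piece except the last one of its class meets more than $r-c-8\mu\geq r/2$ edges. We end up with $g\leq12\mu$ classes, and $2c+gw\leq r$ by \eqref{eq:c}. Lemma \ref{lem:bip}(b) now gives
\[
\dim(V_{I'}+X_{Y'})\geq\alpha\,(r|I'|-e(I')+|Y'|).
\]

Consider the kernel of the summation map on $\bigoplus_{v\in I'}V_v\oplus\bigoplus_{e\in Y'}X_e$. It has dimension at most $\alpha e(I')$. It contains the \emph{gluing relations}, obtained by choosing $z_e\in X_e$ for each edge inside $I'$ and placing $z_e$ at one end and $-z_e$ at the other. Each vertex meets at most $c\leq r$ such edges, so by (P1) the gluing relations have dimension $\alpha e(I')$. They therefore form the whole kernel. The case $Y=\emptyset$ gives $\dim V_I=\alpha(r|I|-e(I))$.

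It remains to show that $\sum_{e\in Y}y_e\in V_I$ with $y_e\in X_e$ forces all $y_e$ to vanish. Assign each edge of $Y\setminus Y'$ to one of its ends in $T$, and regard $y_e$ as lying in the space of that end. This gives an element of the kernel. Hence $y_e=0$ on $Y'$, and there are vectors $z_e$ such that
\begin{equation}\label{eq:local}
\sum_{e\text{ assigned to }v}y_e=\sum_{e\ni v,\ e\subseteq I'}\pm z_e\qquad\text{for all }v\in T .
\end{equation}
The $Y$-degrees of two vertices add up to at most $r+\mu$. So at most one vertex $v_0$ has $Y$-degree above $(r+\mu)/2$. At every other $v\in T$, equation \eqref{eq:local} involves at most $(r+\mu)/2+c\leq r$ edges, and by (P1) it holds edge by edge. In particular, $z_e=0$ for every edge outside $Y$ that has both ends in $T$. The equation at $v_0$ now involves only edges that belong to $Y$ or have an end in $I$. There are at most $r$ of these, so this equation also holds edge by edge.

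If $e\in Y$ has exactly one end in $T$, we conclude that $y_e=0$. If it has both ends in $T$, then the end to which it is not assigned gives $z_e=0$, and the other end gives $y_e=0$.
\end{IEEEproof}

\section{Code Construction}\label{sec:code}
We need the following form of Rado's theorem \cite{Rado,Lovasz}. If $U$ is a subspace and $z_i$ is a generic vector of $V_{v(i)}$ for each $i$, then
\begin{equation}\label{eq:rado}
\dim\Big(U+\sum_i\F z_i\Big)=\min_J\big(\dim(U+V_J)+|\{i\mid v(i)\notin J\}|\big),
\end{equation}
where $J$ runs over all sets of vertices.

\begin{thm}\label{thm:main}
Let $G$ be an admissible multigraph with fewer than $N$ edges. Suppose that its degrees are at most $r$, or that its multiplicities are at most $r/(4K+24w)$. Then for every prime $p$ there is an optimal vector-linear LRC over $\F_p$ with overlap graph $G$.
\end{thm}
\begin{IEEEproof}
Take a locally free arrangement from Proposition \ref{prop:free}. Give the shared coordinate $e$ a basis of $X_e$, and give each private coordinate at $v$ a list of $\alpha$ generic vectors of $V_v$. By (P1), any $r$ coordinates of $S_v$ span $V_v$.

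We claim that every set $Z$ of $k+(K-1)\ell$ coordinates spans a space of dimension at least $k\alpha$. For a vertex set $J$, let $Y(J)$ be the set of edges in $Z$ with no end in $J$, and let $\nu(J)$ be the number of private coordinates of $Z$ at vertices outside $J$. By \eqref{eq:rado}, the dimension in question is $\alpha\min_J\varphi(J)$, where
\[
\varphi(J)=\frac1\alpha\dim(V_J+X_{Y(J)})+\nu(J).
\]
Let $J$ be a largest minimizer, and write $Y=Y(J)$. If $|J|\geq K$, then (P2) for a $K$-subset of $J$ gives $\varphi(J)\geq Kr-b=k$.

Let $|J|\leq K-1$. Suppose that a vertex $v\notin J$ meets $r$ edges that belong to $Y$ or have an end in $J$. Then $V_v\subseteq V_J+X_Y$ by (P1), so $\varphi(J\cup\{v\})\leq\varphi(J)$, against the choice of $J$. Hence (P2) applies to $J$ and any $r$ or fewer edges of $Y$, and
\[
\varphi(J)\geq r|J|-e(J)+\min(|Y|,r)+\nu(J).
\]
If $|J|=K-1$ and $|Y|>r$, this is at least $Kr-b=k$. In the remaining cases we use $|Y|+\nu(J)\geq|Z|-N|J|+e(J)$ to get
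\[
\varphi(J)\geq k+(K-1-|J|)\ell-\max(|Y|-r,0).
\]
This is at least $k$, because either $|Y|\leq r$, or $|J|\leq K-2$ and $|Y|-r<N-r=\ell$. The claim follows.

Apply a generic linear map to $\F^{k\alpha}$. It maps the span of every such $Z$ onto $\F^{k\alpha}$, and such sets exist since $n\geq KN-b=k+K\ell$. Use the images of the chosen vectors as the columns of a generator matrix over a finite field $\F_q$, with $\alpha$ columns for each symbol. A nonzero message gives fewer than $k+(K-1)\ell$ zero symbols, so $d\geq\dopt$. A codeword with $r$ zeros in $S_v$ vanishes on $S_v$, so $S_v$ is a repair group. Finally, view $\F_q^\alpha$ as a vector space over $\F_p$.
\end{IEEEproof}

\section{The Largest Minimum Distance}\label{sec:largest}

\subsection{An Upper Bound for Arbitrary Codes}
Let $C$ be any LRC, and put $\theta=\dopt-d$. For $Z\subseteq[n]$, let $\rho(Z)$ be the logarithm, to base $|\mathbb{A}|$, of the size of the projection of $C$ to $Z$. Let $\cl(Z)$ be the set of coordinates determined by those in $Z$. The function $\rho$ is monotone and subadditive, and $\rho(\cl(Z))=\rho(Z)$. If a repair group $S$ has $t$ coordinates outside $Z$, then
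\begin{equation}\label{eq:add}
S\subseteq\cl(Z)\ \text{ if }t\leq\ell,\qquad\rho(Z\cup S)\leq\rho(Z)+t-\ell\ \text{ if }t\geq\ell .
\end{equation}

Write $n=mN+\sigma$ with $0\leq\sigma<N$. Adding groups one at a time until they cover $[n]$, we see from \eqref{eq:add} that an LRC can exist only if
\begin{equation}\label{eq:feasible}
k\leq mr+\max(\sigma-\ell,0).
\end{equation}
We assume \eqref{eq:feasible} from now on. It implies that $M\geq K$, and that $\omega\leq b$ if $M=K$. Since $\ex(M)\geq b$, the inequality $\omega>\ex(M)$ forces
\[
\sigma>0,\qquad m=M-1\geq K,\qquad N-\sigma=\omega>b .
\]
In that case, let $\tau$ be the least integer $t\geq0$ with
\[
\sigma\leq t+(m-K+1)\left\lfloor\frac t{K-1}\right\rfloor .
\]

The next lemma is the usual greedy argument of \cite{Gopalan,Prakash}.

\begin{lemma}\label{lem:extend}
Let $j,f,y\geq0$ be integers, and suppose that $\rho(Z)\leq jr-f$ and $|Z|\geq jN-f+y$.
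\begin{enumerate}[(i)]
\item If $j\leq K-1$, then $\theta\geq y$. In particular, $\theta\geq0$.
\item If $j\leq K$ and $f>b$, then $\theta\geq\ell$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
While $j\leq K-1$ we have $\rho(Z)<k$, so some repair group $S$ is not contained in $\cl(Z)$. By \eqref{eq:add}, the set $Z\cup S$ satisfies the hypotheses with $j+1$ and $f+N-|S\setminus Z|$ in place of $j$ and $f$. We may thus assume that $j=K-1$ in (i) and $j=K$ in (ii). In both cases $jr-f\leq k-1$. Adding $k-1-(jr-f)$ coordinates gives a set of size at least $k-1+j\ell+y$ with $\rho\leq k-1$. Two distinct codewords agree on it, so $d\leq n-k+1-j\ell-y$.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
If $\omega>\ex(M)$, then every LRC satisfies $d\leq\dopt-\min(\ell,\tau)$.
\end{thm}
\begin{IEEEproof}
Assume that $\theta<\ell$ and $\theta<\tau$, and put $z=\lfloor\theta/(K-1)\rfloor$. Then
\begin{equation}\label{eq:sigma}
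\sigma>\theta+(m-K+1)z .
\end{equation}
For a family $\mathcal J$ of repair groups, let $\varepsilon(\mathcal J)=N|\mathcal J|-|\bigcup\mathcal J|$. This quantity is monotone in $\mathcal J$. Call $\mathcal J$ \emph{bad} if $|\mathcal J|\leq K$ and $\varepsilon(\mathcal J)>b$. If $\varepsilon(\mathcal J)\leq b$, then each member has at least $N-b>\ell$ coordinates outside the others, and \eqref{eq:add} gives
\begin{equation}\label{eq:good}
\rho\Big(\bigcup\mathcal J\Big)\leq r|\mathcal J|-\varepsilon(\mathcal J).
\end{equation}

\emph{Step 1: minimal bad families.} This step is close to the analysis of repair sets in \cite{Cai}. Let $\mathcal J$ be a minimal bad family of size $j$, and let $S\in\mathcal J$ have $t_S$ coordinates outside the other members. Inequality \eqref{eq:good} holds for $\mathcal J\setminus\{S\}$. If $t_S\geq\ell$, then it also holds for $\mathcal J$, which Lemma \ref{lem:extend}(ii) excludes. So $S$ lies in the closure of the other members, and Lemma \ref{lem:extend}(i), with $j-1$ in place of $j$, gives $t_S\leq\theta$. Hence
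\[
c_S:=\varepsilon(\mathcal J)-\varepsilon(\mathcal J\setminus\{S\})=N-t_S\geq N-\theta>b .
\]
The number $c_S$ equals $N-|S|$ plus the number of coordinates that $S$ has in common with other members. A coordinate in $i\geq2$ members adds $i$ to $\sum_Sc_S$ and $i-1$ to $\varepsilon(\mathcal J)$. Therefore $\sum_Sc_S\leq2\varepsilon(\mathcal J)$. For a member with the least $c_S$ we obtain
\begin{equation}\label{eq:three}
b\geq\varepsilon(\mathcal J\setminus\{S\})\geq(j/2-1)\,c_S ,
\end{equation}
and so $j\leq3$.

Call a minimal bad family of size three a \emph{triangle}, and call the closure of its union its \emph{hull}. Triangles occur only if $K\geq3$. The hull $U$ is the closure of the union of any two members. By \eqref{eq:good} and \eqref{eq:three}, $\rho(U)\leq2r-f_U$ for an integer $f_U$ with $(N-\theta)/2\leq f_U\leq b<N-\sigma$. With \eqref{eq:sigma} this gives
\begin{equation}\label{eq:f}
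f_U\geq N-\theta-f_U\geq\sigma-\theta+1\geq z+2 .
\end{equation}

\emph{Step 2: triangles with a common member have the same hull.} Suppose that $S$ belongs to triangles with hulls $U$ and $U'\not\subseteq U$. They contain further members $T$ and $T'$, respectively, each meeting $S$ in at least $(|S|-\theta)/2$ coordinates. Thus $\varepsilon(\{S,T,T'\})\geq N-\theta>b$. Also $T'\not\subseteq U=\cl(S\cup T)$, so \eqref{eq:good} holds for $\{S,T,T'\}$ by \eqref{eq:add}. This contradicts Lemma \ref{lem:extend}(ii).

\emph{Step 3: a partition of the coordinates.} Let $\mathcal F$ be a maximal family of repair groups with no bad subfamily. Suppose that it has at least $M$ members, and take $M$ of them as vertices. For each coordinate, draw a path through the members that contain it. For each member $S$, draw $N-|S|$ more edges at $S$. The multigraph has at least $MN-n=\omega$ edges, and a subfamily $\mathcal J$ spans at most $\varepsilon(\mathcal J)$ of them. So it is admissible, against $\omega>\ex(M)$. Hence $|\mathcal F|\leq m$.

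By maximality and Step 1, every repair group lies in the closure of a member of $\mathcal F$, or in the hull of a triangle with two members in $\mathcal F$. By Step 2, distinct hulls use disjoint pairs of members. We can therefore partition $[n]$ into pieces of two kinds. A \emph{single} piece has weight $1$ and $\rho\leq r$. A \emph{double} piece has weight $2$ and $\rho\leq2r-f$, where $f\geq z+2$ by \eqref{eq:f}. After adding empty single pieces, the total weight is $m$.

\emph{Step 4: counting.} The \emph{surplus} of a piece $B$ of weight $i$ is $\max(|B|-iN,0)$. The surpluses add up to at least $\sigma$. For counting purposes, treat a double piece of surplus zero as two single pieces of surplus zero. The \emph{value} of a piece is its surplus, increased by $f$ if the piece is double. Any selection of pieces of total weight at most $K-1$ has total value at most $\theta$, by Lemma \ref{lem:extend}(i) applied to the union of its pieces of positive surplus.

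Call a piece \emph{large} if its surplus exceeds $z$ times its weight. A large single piece has value at least $z+1$, and a large double piece has value at least $3(z+1)$. Suppose that the large pieces have total weight at least $K-1$. Taking double pieces first, we find a selection of them that has weight $K-1$, or has weight $K-2$ and contains a double piece. Its value is at least $(K-1)(z+1)>\theta$, which is impossible.

So we may select all the large pieces, and then add other pieces for as long as the weight stays at most $K-1$. If the weight reaches $K-1$, then $\sigma\leq\theta+(m-K+1)z$. Otherwise the weight is $K-2$, and all remaining pieces are double. If the selection contains a double piece, then
\[
\sigma\leq\theta-(z+2)+(m-K+2)z .
\]
If not, it consists of $K-2\geq1$ single pieces, one of which has surplus $y\leq\theta/(K-2)<2(z+1)$. Exchanging that piece for a double piece gives
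\[
\sigma\leq\theta-(z+2)+y+(m-K)z .
\]
Each of the three inequalities contradicts \eqref{eq:sigma}.
\end{IEEEproof}

\subsection{Extremal Multigraphs}
An admissible multigraph has multiplicities at most $b$. For large $b$ we need a better estimate.

\begin{lemma}\label{lem:extremal}
Let $K\geq6$ and $\gamma=b/\binom K2$. An admissible multigraph with $M>K$ vertices and $\ex(M)$ edges has all degrees at most $2K\gamma+5K^3$, or all multiplicities at most $\gamma+K^3$.
\end{lemma}
\begin{IEEEproof}
The complete multigraph with multiplicity $\lfloor\gamma\rfloor$, together with averaging over $K$-sets, shows that $(\gamma-1)\binom M2\leq\ex(M)\leq\gamma\binom M2$. Every degree of an extremal multigraph is at least
\begin{equation}\label{eq:mindeg}
\ex(M)-\ex(M-1)\geq\gamma(M-1)-\binom M2 .
\end{equation}
The degrees add up to at most $\gamma M(M-1)$. So for $M\leq2K+1$, each degree is at most $\gamma(M-1)+(M-1)\binom M2\leq2K\gamma+5K^3$. If $\gamma<2K+1$, then $b<K^3$. We may thus assume that $\gamma\geq2K+1$ and $M\geq2K+2$.

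By \eqref{eq:mindeg}, an extremal multigraph on $2K+1$ vertices has all degrees at least $\gamma K$. Suppose that this holds for one on $h\geq2K+1$ vertices. Every vertex outside a $(K-1)$-set $I$ sends at most $b-e(I)$ edges to $I$. Since $2b=\gamma K(K-1)$, summing over these vertices gives
\[
\sum_{v\in I}(\deg v-\gamma K)\leq(h-K-1)(b-e(I)).
\]
We may therefore add a vertex joined to each $v$ by $\lfloor(\deg v-\gamma K)/(h-K-1)\rfloor$ edges. It follows that
\[
\ex(h+1)-\ex(h)\geq\frac{(\gamma-1)h(h-1)-\gamma Kh}{h-K-1}-h\geq(\gamma-3)h\geq\gamma K .
\]
By induction, all degrees in our multigraph are at least $(\gamma-3)(M-1)$.

Let $u$ and $v$ be joined by $\gamma+a$ edges. Write $A=\deg u+\deg v-2\gamma(M-1)$ and $B=\ex(M)-\gamma\binom M2$. Put $p_1=\frac{K-2}{M-2}$ and $p_2=p_1\frac{K-3}{M-3}$. Averaging $e(I)-b\leq0$ over the $K$-sets that contain $u$ and $v$ gives
\[
a(1-2p_1+p_2)\leq-(p_1-p_2)A-p_2B\leq6(K-1)+\binom K2 .
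\]
Here $1-2p_1+p_2=\frac{(M-K)(M-K-1)}{(M-2)(M-3)}\geq\frac14$. Hence $a\leq24(K-1)+2K(K-1)\leq K^3$.
\end{IEEEproof}

\subsection{The Exact Value}
Let $D(n,k,r,\delta)$ be the largest minimum distance of an LRC with these parameters over any finite alphabet.

\begin{thm}\label{thm:exact}
Suppose that
\[
r\geq4b(K+6w),\qquad\text{or}\qquad6w\leq K\leq\tfrac12r^{1/4},\qquad\text{or}\qquad K\geq b+2 .
\]
Then for every $\delta\geq2$ and every $n$ satisfying \eqref{eq:feasible},
\[
D(n,k,r,\delta)=
\begin{cases}
\dopt&\text{if }\omega\leq\ex(M),\\
\dopt-\min(\delta-1,\tau)&\text{otherwise.}
\end{cases}
\]
This value is attained by vector-linear codes over every prime field.
\end{thm}
\begin{IEEEproof}
The upper bounds are \eqref{eq:singleton} and Theorem \ref{thm:upper}.

Let $\omega\leq\ex(M)$. Keep exactly $\omega<N$ edges of an extremal multigraph on $M$ vertices. A code with this overlap graph has length $n$, so we only need to check the hypothesis of Theorem \ref{thm:main}. In the first case, the multiplicities are at most $b$, which suffices. In the second case $r\geq16\cdot6^4$, so $K\geq90$. Then $2K\gamma+5K^3\leq r$ and
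\[
(4K+24w)(\gamma+K^3)\leq\frac{16r}{K-1}+8K^4\leq r .
\]
Lemma \ref{lem:extremal} settles $M>K$, and for $M=K$ there are at most $b<r$ edges. In the third case, any $b+1$ edges at one vertex would lie within $K$ vertices, so all degrees are at most $b<r$.

Let $\omega>\ex(M)$. Here linear codes with disjoint blocks suffice. By the definition of $\tau$, there are integers $y_1,\dots,y_m\geq0$ with sum $\sigma$, any $K-1$ of which add up to at most $\tau$. Take $m$ independent spaces of dimension $r$, and $N+y_i$ generic vectors in the $i$th space. A set of these vectors with rank below $k$ spans at most $K-1$ of the spaces. Its size is thus at most $k-1+(K-1)\ell+\tau$. A generic projection to $\F^k$ gives an LRC with $d\geq\dopt-\tau$.

If $\tau>\ell$, then $\sigma\geq\tau>\ell$. As in \cite{Ernvall}, take instead $m$ blocks of $N$ vectors in dimension $r$ and one block of $\sigma$ vectors in dimension $\sigma-\ell$. The total rank is at least $k$ by \eqref{eq:feasible}. A set with rank below $k$ spans at most $K$ blocks, so the same argument gives $d\geq\dopt-\ell$.
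\end{IEEEproof}

\begin{exam}
Fix $r\geq768$ and $k=4r-3$, so that $K=4$ and $b=3$, and let $\delta$ grow. An admissible multigraph has bounded multiplicities and no $4$-cycle, and incidence graphs of projective planes are admissible. Hence $\ex(M)=\Theta(M^{3/2})$. By Theorem \ref{thm:exact}, the largest length for which no optimal code exists is $\Theta(\delta^{5/3})$. Overlap graphs with degrees at most $r$ need $M\geq2\omega/r$, so they miss some lengths of order $\delta^2$.
\end{exam}

\begin{remark}
Suppose only that $r\geq4K+24w$. Capping the multiplicities of an extremal multigraph at $\lfloor r/(4K+24w)\rfloor$ keeps at least a fraction $1/(8K+48w)$ of its edges. So for every $b$, optimal codes exist when $\omega\leq\ex(M)/(8K+48w)$, and they do not exist when $\omega>\ex(M)$.
\end{remark}

\section{Vector-Linear Codes Versus Linear Codes}\label{sec:linear}

\subsection{Prescribed Repair Groups}
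Theorem \ref{thm:main} is false for linear codes, however large the field. The proof uses Lov\'asz's exterior algebra argument \cite{Lovasz}.

\begin{thm}
Let $r\geq204$, $k=3r-2$, $t>\binom kr$ and $N>t(t-1)$. Let $G$ have vertices $u_1,\dots,u_t,v_1,\dots,v_t$ and edges $u_iv_j$ for $i\neq j$. Then $G$ is the overlap graph of an optimal vector-linear LRC, but of no optimal linear LRC over any field.
\end{thm}
\begin{IEEEproof}
Here $K=3$ and $b=2$. The graph is simple and has no triangle, so Theorem \ref{thm:main} applies.

In an optimal linear code, let $V_v$ be the span of the columns of a generator matrix indexed by $S_v$. If $|I|\leq2$, then $\dim V_I\leq r|I|-e(I)$ by \eqref{eq:add}. Equality holds, for otherwise Lemma \ref{lem:extend}(i) with $f=e(I)+1$ and $y=1$ gives $\theta\geq1$. Let $\xi_i$ and $\eta_j$ be the wedge products of bases of $V_{u_i}$ and $V_{v_j}$. Then $\xi_i\wedge\eta_j\neq0$ exactly when $i=j$. So $\xi_1,\dots,\xi_t$ are linearly independent in a space of dimension $\binom kr$, a contradiction.
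\end{IEEEproof}

\subsection{Two Repair Groups per Symbol}
In the spirit of \cite{Rawat,TBF}, we say that an LRC has \emph{availability two} if every coordinate lies in two repair groups that meet only in that coordinate. In this setting no groups need to be prescribed.

\begin{thm}
Let $k=4$, $r=2$, $\delta\geq6$ and $n=(\delta+1)(\delta+2)$. The largest minimum distance of an LRC with availability two is $n-2\delta-1$. It is attained by a vector-linear code over every prime field, and by no linear code over any field.
\end{thm}
\begin{IEEEproof}
We have $N=\delta+1\geq7$ and $n=N(N+1)$, and the stated distance is $n-(2N-1)$.

\emph{Upper bound.} The two groups of a nonconstant coordinate have at least $\delta$ elements each. By \eqref{eq:add}, their union $Z$ has $\rho(Z)\leq|Z|-2\ell$. Extending $Z$ to $2N-1$ coordinates gives a set with $\rho\leq3$, so $d\leq n-(2N-1)$.

\emph{A vector-linear code.} Let $E_i$ act as $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on the $i$th factor of $(\F^2)^{\otimes(N+1)}$. For generic scalars $a_1,\dots,a_{N+1}$, put
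\[
A_i=a_iI+E_i,\qquad B_i=a_iI+E_i^{T}.
\]
For $i\neq j$, the matrices $A_i$ and $B_j$ commute, and $A_i-A_j$ and $B_i-B_j$ are invertible. The commutator $A_iB_i-B_iA_i$ acts as $\mathrm{diag}(1,-1)$ on the $i$th factor, so it is invertible too. Encode four vectors $\mathbf m_0,\dots,\mathbf m_3$ as the off-diagonal entries of a square array,
\[
\mathbf c_{ij}=\mathbf m_0+A_i\mathbf m_1+B_j\mathbf m_2+A_iB_j\mathbf m_3\qquad(i\neq j).
\]
Because $A_i$ and $B_j$ commute,
\[
\mathbf c_{ij}=(\mathbf m_0+A_i\mathbf m_1)+B_j(\mathbf m_2+A_i\mathbf m_3)=(\mathbf m_0+B_j\mathbf m_2)+A_i(\mathbf m_1+B_j\mathbf m_3).
\]
If a row or column contains two zeros, then both of its brackets vanish, and so does the whole row or column. Hence the rows and columns are repair groups.

Let the message be nonzero. Then at most one row and at most one column vanish. If no row vanishes, or no column vanishes, there are at most $N+1$ zeros. Suppose that row $i$ and column $j$ vanish. Then
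\[
\mathbf m_1=-B_j\mathbf m_3,\qquad\mathbf m_2=-A_i\mathbf m_3,\qquad\mathbf m_0=A_iB_j\mathbf m_3=B_jA_i\mathbf m_3 ,
\]
so $\mathbf m_3\neq\mathbf0$ and $i\neq j$. Any further zero would make a second row or column vanish, unless it is in position $(j,i)$. There we have
\[
\mathbf c_{ji}=\big((A_j-A_i)(B_i-B_j)+A_iB_i-B_iA_i\big)\mathbf m_3 .
\]
The matrix is a quadratic polynomial in $a_j-a_i$ with leading coefficient $-I$, so it is invertible for generic scalars. There are thus at most $2N-1$ zeros, as required.

\emph{No linear code.} Suppose that a linear code has this distance, and view the columns of a generator matrix in projective $3$-space. Every plane contains at most $2N-1$ columns, where zero columns count for all planes. A repair group containing a nonzero column either has rank two and consists of $N$ distinct collinear points, or has rank one and contains at least $N-1$ copies of one point.

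We first show that both groups of a nonzero column $x$ have rank two. If both have rank one, then $x$ has at least $2N-3$ copies. A group of a different point has at least $N-1$ columns other than $x$, and it lies in a plane with $x$. That plane has too many columns. If exactly one has rank one, then $x$ has at least $N-1$ copies, so a plane through $x$ has at most $N$ other columns. Take a point $y\neq x$ in the group of rank two, which spans a line $L$. If a group of $y$ is not contained in $L$, then its plane with $L$ has at least $2N-2$ columns other than $x$. If both groups of $y$ lie in $L$, then $L$ has at least $2N-3$ such columns. Both cases are impossible.

Call the lines of these groups \emph{repair lines}. The two groups of $x$ contain $2N-1$ columns, so they span a plane that contains no other column. It follows that the columns are $n$ distinct points, each on at least two repair lines, and that every repair line contains exactly $N$ columns. Two coplanar repair lines meet in a column, and their plane contains no column outside them. In particular, repair lines that cross a given repair line at distinct points are pairwise skew.

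Fix a repair line $L_1$, and choose repair lines $M_1,\dots,M_N$ crossing it at its $N$ columns. They cover all but $N$ columns. Choose repair lines $L_2,\dots,L_N$ crossing $M_1$ at its other columns. These are disjoint, so two of them, say $L_2$ and $L_3$, together contain at most two uncovered columns. At least $N-2$ of the lines $M_i$ therefore meet all of $L_1,L_2,L_3$. They lie on the smooth quadric $Q$ through these three skew lines. Hence at most $3N$ columns lie off $Q$.

A repair line that is not contained in $Q$ has at least $N-2$ columns off $Q$. Repair lines crossing it at these columns give at least $(N-2)^2>3N$ columns off $Q$. So every repair line belongs to one of the two rulings of $Q$, and every column lies on one repair line from each ruling. Repair lines from opposite rulings are coplanar, and hence meet in a column. Each ruling thus contains exactly $N$ repair lines, and $n=N^2$. This is a contradiction.
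\end{IEEEproof}

\begin{remark}
The rows and columns of the array meet in the pattern of Schl\"afli's double six, with $N+1$ in place of six. For $N\geq7$, the proof shows that lines in $3$-space with these incidences lie on a quadric, which forces the missing intersections. The nonzero commutators remove exactly those intersections.
\end{remark}

\section{Conclusion}
Vector-linear codes meet the bound \eqref{eq:singleton} on admissible overlap graphs of unbounded degree. This gives the largest minimum distance of arbitrary LRCs for all $n$ and $\delta$ in the ranges of Theorem \ref{thm:exact}. The answer contains a Tur\'an number, as it already does for $\delta=2$. Linear codes fall short for some prescribed repair groups, and with availability two they fall short for some parameters.

Three questions remain open. First, Theorem \ref{thm:upper} holds for all parameters, but we have not shown it to be sharp for all $k$ and $r$. Second, we do not know whether linear codes attain $D(n,k,r,\delta)$ when each symbol needs only one repair group and the groups may be chosen freely. The question of \cite{Ernvall} in its linear form is therefore not settled here. Third, in Theorem \ref{thm:main} the symbol length $\alpha$ is exponential in the number of groups, and we do not know how far it can be reduced.

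\end{document}
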